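\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=0pt,topsep=2pt}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\minrot}[1]{\left\langle #1\right\rangle}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\defproblem}[2]{\begin{center}\fbox{\begin{minipage}{0.78\textwidth}#1\par\smallskip #2\end{minipage}}\end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Efficient Ranking of Unlabelled Planar Graphs and\\ Encoding Them with the Minimum Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present deterministic polynomial-time algorithms for ranking and unranking planar graphs up to isomorphism. They compute, in both directions, a bijection between the $p_n$ isomorphism classes of $n$-vertex planar graphs and the set $\{1,\ldots,p_n\}$. Hence a planar graph can be encoded in exactly $\lceil\log_2p_n\rceil$ bits, and decoded, in polynomial time. Earlier efficient encodings reach this length only up to a lower-order term. Our starting point is the ranking of necklaces by counting walks in an automaton. We extend it to cyclic words whose letters are pieces of a graph, and we peel a 3-connected planar graph into such words, starting from one or two marked cells. An Euler-type identity removes the marks, and we show how to carry out its subtraction bijectively.
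\end{abstract}

\section{Introduction}

An \emph{unlabelled planar graph} is an isomorphism class of simple graphs that can be drawn on the sphere without crossings. Neither the names of the vertices nor a drawing are part of the object. Let $p_n$ be the number of unlabelled planar graphs with $n$ vertices. For example, $p_5=33$, since $K_5$ is the only non-planar one among the $34$ graphs on five vertices.

A code that distinguishes all these graphs by strings of one length needs $\lceil\log_2p_n\rceil$ bits. This length is attained by listing the graphs and storing a position in the list, but the list is exponentially long. We show how to use such a list without writing it down.

\paragraph{Problem definitions and previous results.}
Write $[N]=\{1,\ldots,N\}$. We seek a bijection $\mathit{Rank}$ from the unlabelled $n$-vertex planar graphs onto $[p_n]$ for which both problems below are tractable. The choice of the bijection is left to the algorithm. Kopparty, Kumar, and Saks~\cite{KKS} call this setting \emph{indexing}.

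\defproblem{\textbf{Problem 1.} Ranking planar graphs}{Given a planar graph $G$, compute $\mathit{Rank}(G)$.}
\defproblem{\textbf{Problem 2.} Unranking planar graphs}{Given $n$ and $i\in[p_n]$, construct an $n$-vertex planar graph of rank $i$.}

\begin{example}
We have $p_8=6966$. A solution of both problems stores any planar graph on eight vertices in $13$ bits, while its adjacency matrix has $28$ free entries.
\end{example}

The search for short, efficiently computable encodings of unlabelled planar graphs goes back to Tur\'an~\cite{Turan}, who used $\Oh(n)$ bits. The constant was lowered by Keeler and Westbrook~\cite{KW}, among others, and Bonichon et al.~\cite{BGHPS} reached $4.91$ bits per vertex. He, Kao, and Lu~\cite{HKL} used separators to obtain $(1+o(1))\log_2p_n$ bits, and Lu~\cite{Lu} achieved this in linear time. To our knowledge, no polynomial-time encoding of exactly minimum length was known, and neither was a polynomial-time solution of Problem~1 or Problem~2.

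The difficulty lies in symmetry. Isomorphism classes are usually counted by Burnside's lemma, whose division does not come with a bijection. Kopparty et al.~\cite{KKS} point out this obstacle and ask whether the isomorphism classes of $n$-vertex graphs can be indexed. For words up to rotation, the obstacle was overcome by them and, independently, by Kociumaka, Radoszewski, and Rytter~\cite{KRR}. Both papers count \emph{all} words whose least rotation lies on one side of a threshold. This set is closed under rotation and is recognized by a small automaton, and M\"obius inversion turns its size into a number of classes.

\paragraph{Our model of computations.}
We count bit operations. A procedure is \emph{efficient} if it is deterministic and takes time polynomial in $n$. A number or a set is \emph{small} if its size is polynomial in $n$. Our exponents are large and we do not optimize them.

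\paragraph{Our results.}
We solve Problems~1 and~2 efficiently, both for all planar graphs and for connected ones (Theorem~\ref{thm:main}). This settles the planar case of the question of~\cite{KKS} and gives an encoding of exactly minimum length (Corollary~\ref{cor:code}). The algorithms use neither randomness nor advice.

\paragraph{Related work.}
The threshold method was extended to words up to rotation and reversal by Adamson et al.~\cite{ADGP}. Our Lemma~\ref{lem:ring} is a further extension, with weights and prescribed symmetries. Kat~\cite{Kat} unranks fullerenes by arithmetic methods specific to that family. Di Battista et al.~\cite{DGMP} rank the embeddings of one given graph.

Decomposition by connectivity is the standard tool for counting and sampling planar structures; see \cite{BGK,CFKS,Fusy,GLLW}. Chapuy et al.~\cite{CFKS} remove roots by signed identities, including Euler's formula, and our Lemma~\ref{lem:euler} is an identity of this kind. The involution principle~\cite{GM} turns a subtraction into a bijection, but with no useful bound on the running time, so we use a different method.

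\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} recalls Tutte's decomposition and introduces indexed classes. Section~\ref{sec:rings} develops the threshold method. Section~\ref{sec:comb} states the main lemma, on 3-connected graphs, and reduces planar graphs to it. Section~\ref{sec:main} derives the main theorem. The lemma is proved in Sections~\ref{sec:peel} and~\ref{sec:marks}.

\section{Preliminaries}\label{sec:prelim}

A \emph{map} is a 2-connected loopless multigraph with at least three edges, drawn on the sphere without crossings. This includes \emph{polygons} (cycles) and \emph{bonds} (two vertices joined by parallel edges). Isomorphisms of maps may reverse orientation. Vertices, edges, and faces are \emph{cells}. A \emph{flag} is a mutually incident vertex, edge, and face. An edge has two ends and two sides, hence four flags.

A \emph{polyhedron} is a simple 3-connected map. A \emph{cut} of a map is a simple closed curve that meets the drawing in exactly two points, both vertices, and has at least two edges on each side.

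\begin{fact}[see \cite{MT,Tutte}]\label{fct:poly}
A connected plane graph whose faces are bounded by cycles is 2-connected. A map with at least four edges is a polyhedron if and only if it has no cut. The dual of a polyhedron is a polyhedron. Two face boundaries of a polyhedron are disjoint, or meet in one vertex, or meet in one edge. A graph isomorphism between polyhedra is a map isomorphism, and it is determined by the image of one flag.
\end{fact}

\begin{fact}[see \cite{CE,DT,HT,Tutte}]\label{fct:tutte}
A 2-connected loopless multigraph with at least three edges has a unique \emph{Tutte tree}, computable in polynomial time. Its nodes are polygons, bonds, and simple 3-connected graphs, and no two polygons or two bonds are adjacent. Each tree edge pairs two \emph{virtual} edges, one in each of its nodes; the other edges are \emph{real}. The graph is recovered by identifying the paired edges and erasing them, and every such tree arises from a graph. The graph is simple if and only if no bond has two real edges, and planar if and only if all nodes are.

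The decomposition also holds for maps, with nodes that are maps and pairings that identify flags. The nodes containing a given vertex or face form a subtree, whose edges are the virtual edges incident with that cell. The cuts of the map are the curves that separate the two sides of a tree edge, and the cuts of polygon and bond nodes.
\end{fact}

Our objects are assembled from smaller ones, so we must remember how the symmetries of a piece move the cells along which it is attached. Each object $x$ will have an \emph{interface} $\partial x$, on which its isomorphisms act. An interface consists of a bounded number of labelled cycles, paths, and points, together with a \emph{weight}. A weight is a vector of non-negative integers of bounded dimension, for example the numbers of vertices and edges. Weights add up under assembly. Objects whose weight exceeds a fixed small bound are discarded.

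The \emph{type} of $x$ is the isomorphism class of $(\partial x,K)$, where $K$ is the group induced on $\partial x$ by the automorphisms of $x$. Each class below has a small number of possible interfaces. The automorphism group of an interface is small and its subgroups have a bounded number of generators, so the number of types is small too.

A class is \emph{indexed} if, for each type $t$, its isomorphism classes of type $t$ have representatives $x_{t,1},\ldots,x_{t,N_t}$, with a common interface $I_t$ and group $K_t$, such that the following tasks are efficient:
\begin{itemize}
\item compute $N_t$, and construct $x_{t,i}$ from $(t,i)$;
\item given $x$, find $(t,i)$ and a map $\partial x\to I_t$ induced by an isomorphism $x\to x_{t,i}$.
\end{itemize}
Each construction in this section and the next ranks or unranks every constituent of an object once. Apart from that, it works only with the pairs $(t,i)$.

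\begin{fact}\label{fct:multi}
Multisets of objects of non-zero weight from an indexed class form an indexed class, with the total weight as the interface.
\end{fact}
\begin{proof}
Subsets and multisets of $[N]$ with a given small number of elements are ranked by the combinatorial number system~\cite{Knuth}. Go through the types in order and choose a multiset for each. Dynamic programming over the remaining weight counts the completions of each choice.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that the objects of a class correspond, efficiently in both directions, to collections of boundedly many \emph{parts} from indexed classes together with a \emph{plan}, which is a structure on the union of their interfaces. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the admissible plans can be listed efficiently from the interfaces;
\item isomorphisms of objects are the isomorphisms of collections that preserve the plan;
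\item the interface of an object is obtained efficiently from the interfaces of its parts and the plan, compatibly with isomorphisms.
\end{enumerate}
Then the class is indexed.
\end{lemma}
\begin{proof}
For each type $t$, list the distinct indices $i_1<\cdots<i_{r_t}$ of the parts of this type, with their multiplicities $m_1,\ldots,m_{r_t}$. The types and the sequences of multiplicities form the \emph{pattern} of the collection. There is a small number of patterns.

The isomorphism classes with a given collection of parts are the orbits of plans under the product of the wreath products $K_t\wr S_{m_j}$. This group is small. Its action, and hence the type that each orbit produces, depends only on the pattern. So the classes of a given type split into a small number of sets, one for each suitable pattern and orbit, and each set is a product of sets $\binom{[N_t]}{r_t}$. We rank these as in Fact~\ref{fct:multi}. The map of interfaces comes from a group element that carries the plan to a fixed representative of its orbit.
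\end{proof}

An \emph{alphabet} is an indexed class whose objects, called \emph{letters}, are put on cells. A vertex or face letter needs no interface except its weight. The interface of an edge letter also has four flags, and the letter is \emph{placed} by identifying them with the flags of an edge. A placed letter is thus a pair $(\sigma,i)$, where the \emph{sort} $\sigma$ consists of a type $t$ and an identification modulo $K_t$, and $i\in[N_t]$. Exchanging the ends, $a\mapsto\bar a$, or the sides, $a\mapsto a'$, affects only the sort. We may freely drop types, split them by residues of $i$, and add weight coordinates.

\section{Ranking Rings with Automata}\label{sec:rings}

Let $A$ be a set of placed letters, ordered lexicographically as pairs. It may be exponentially large, and the two exchanges may fix some letters. For small $k$, a group $\Delta$ of order $4k$ acts on $A^k$. It is generated by the rotations and the maps
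\[y_1\cdots y_k\mapsto\bar y_k\cdots\bar y_1,\qquad y_1\cdots y_k\mapsto y'_1\cdots y'_k .\]
Its orbits are called \emph{rings}. We write $\minrot{y}$ for the least word in the orbit of $y$.

A \emph{profile} is a morphism from sequences of sorts to a small monoid with an efficiently computable multiplication table. A function on $A^k$ is \emph{finite-state} if it is computed efficiently from the profiles of a bounded number of prefixes of fixed lengths.

For $w\in A^k$ we use the following variant of the automaton of~\cite{KRR}. Its states are $0,\ldots,k-1$. Reading $a$ in state $j$ leads to the length of the longest proper prefix of $w$ that is a suffix of $w_1\cdots w_ja$. This step is \emph{forbidden} if $a<w_{\ell+1}$ for some $\ell\in\{0,\ldots,j\}$ such that $w_1\cdots w_\ell$ is a suffix of $w_1\cdots w_j$.

\begin{fact}\label{fct:walk}
Let $d\mid k$ and $u\in A^d$. Exactly one closed walk spells $u$. It has no forbidden step if and only if every rotation of $u^{k/d}$ is at least $w$.
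\end{fact}
\begin{proof}
After $k-1$ letters, the state does not depend on the initial state. Hence exactly one state is fixed by reading $u$, and the walk from it follows the periodic text $\cdots uuu\cdots$. It has a forbidden step exactly when this text has a factor $w_1\cdots w_\ell a$ with $\ell<k$ and $a<w_{\ell+1}$. Such factors are precisely the witnesses that a rotation is smaller than $w$.
\end{proof}

\begin{lemma}\label{lem:count}
Given $L\le\Delta$, $w\in A^k$, and a finite-state predicate $\varphi$, one can efficiently count the words $y$ that are fixed by $L$ and satisfy $\minrot{y}\ge w$ and $\varphi(y)$.
\end{lemma}
\begin{proof}
Let $L$ contain $k/d$ rotations, so that $y=u^{k/d}$ with $|u|=d$. A prefix of $y$ is a power of $u$ followed by a prefix of $u$. Hence $\varphi(y)$ is decided by a small deterministic automaton that reads the sorts of $u$. By Fact~\ref{fct:walk}, the condition $\minrot{y}\ge w$ is certified by four uniquely determined closed walks, one for each coset of the rotation subgroup of $\Delta$. Two of them run along $u$ backwards.

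Annotate each position of $u$ with the states of these five walks on both sides of the letter. We count the valid annotated words. Every constraint involves one position, two cyclically consecutive positions, or two positions in the same $L$-orbit. The group $L$ acts on the cycle of $d$ positions through a group of order at most four. So each orbit has at most four positions and is adjacent to at most two other orbits. The orbits therefore form a path or a cycle.

All letters in an orbit have the same index $i$. For fixed sorts, the indices occurring in $w$ divide the range of $i$ into at most $2k+1$ intervals, on each of which all comparisons with letters of $w$ agree. Thus an orbit has a small number of essentially different annotations, each with a known multiplicity. Multiplying transfer matrices along the path or cycle gives the count.
\end{proof}

Consider a class of rings with efficiently computable interfaces. Let $\tau(y)$ be the type of the ring of $y$, or $\bot$ if that ring is not in the class.

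\begin{lemma}\label{lem:ring}
Suppose that for every $K\le\Delta$ we are given a finite-state function $\tau_K$ that agrees with $\tau$ on the words with stabilizer $K$. Then the class is indexed.
\end{lemma}
\begin{proof}
Let $R_t(w)$ be the number of rings of type $t$ whose least word is at least $w$. A word with stabilizer $K$ has an orbit of size $4k/|K|$. M\"obius inversion in the subgroup lattice of $\Delta$ gives
\[R_t(w)=\sum_{K\le\Delta}\frac{|K|}{4k}\sum_{K\le L\le\Delta}\mu(K,L)\,\bigl|\{y : L\text{ fixes }y,\ \minrot{y}\ge w,\ \tau_K(y)=t\}\bigr|.\]
Every subgroup has at most three generators, so the lattice is small, and Lemma~\ref{lem:count} evaluates the formula efficiently. We give the ring of $y$ the index $R_t(\minrot{y})$. The ring with index $i$ is that of the largest $w$ with $R_t(w)\ge i$, which binary search finds. The least word also fixes the identification of the interface.
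\end{proof}

The simplest use of the lemma is to put letters on a cyclic sequence of cells that appears in an interface. Such a sequence may be the boundary of a face or, dually, the edges and faces around a vertex. A bounded number of these cells may be skipped, by giving them special letters called \emph{placeholders}. If one side of the cycle is distinguished, every letter records it. The profile consists of the length, the weight, the positions of the placeholders, and finitely many bits that check the alternation of cells and the agreement of sides. We call these \emph{plain rings}. They are attached by Lemma~\ref{lem:glue}, with a plan that aligns the two cycles.

\section{Combinatorics of Ranking Planar Graphs}\label{sec:comb}

Fix alphabets for vertices and edges. A \emph{decorated} polyhedron has at most $n$ vertices and carries a letter on every vertex and edge. The following lemma is our main tool. We postpone its proof to Sections~\ref{sec:peel} and~\ref{sec:marks}.

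\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The following classes are indexed: polyhedra decorated except at one vertex, except at one edge, and except at one edge and its ends. The interface consists of the weight and the flags of the exceptional edge, if there is one.
\item Let $Y$ be the set of isomorphism classes of decorated polyhedra of a given weight. One can efficiently compute $|Y|$, a number $M=\Oh(n^2|Y|)$, and a bijection $Y\sqcup[M]\to[\,|Y|+M\,]$ in both directions.
\end{enumerate}
\end{lemma}

A \emph{block} is a single edge or a simple 2-connected planar graph, with letters on its vertices. A \emph{network} is a single edge, or the part of the Tutte tree of a block that lies behind a virtual edge. The ends of this edge are its \emph{poles}, and they carry no letters. The interface records the poles, the kind of the top node, and the weight, which includes the number of real edges. We regard networks as edge letters that are fixed by the exchange of sides.

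Direct every edge of a Tutte tree towards the side with more real edges. Either exactly one tree edge has a tie, or exactly one node has fewer than half of the real edges in each of its networks. This tree edge or node is the \emph{centre} of the block.

\begin{lemma}\label{lem:blocks}
For any vertex alphabet, the following classes are indexed: networks; blocks whose centre is not a polyhedron, including single edges; and blocks in which a designated letter $*$ occurs exactly once.
\end{lemma}
\begin{proof}
We index networks by induction on the number of edges, using Fact~\ref{fct:tutte}.
\begin{itemize}
\item A top polygon is a plain ring of vertex letters and of networks whose top node is not a polygon. The parent edge and the poles are placeholders.
\item A top polyhedron is covered by Lemma~\ref{lem:key}(a). By Fact~\ref{fct:poly}, its graph and map isomorphisms agree.
\item A top bond is a multiset of at least two placed networks, of which none has a top bond and at most one is a single edge. Split it into three multisets: the networks with a pole-exchanging automorphism, and the others according to their two possible directions. Then apply Fact~\ref{fct:multi} and Lemma~\ref{lem:glue}.
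\end{itemize}

For blocks, fix the number of edges and admit only the networks allowed by the definition of the centre. Central polygons and bonds are treated as above, now with letters on all their vertices and with at least three edges. A central tree edge gives two networks and two vertex letters, and a single edge gives two vertex letters, so Lemma~\ref{lem:glue} applies. Finally, if $*$ occurs once and the centre is a polyhedron, then exactly one of its cells has a letter that contains $*$. We use Lemma~\ref{lem:key}(a) and attach that letter.
\end{proof}

A \emph{rooted graph} is a connected planar graph with a distinguished vertex. It is a multiset of blocks in which the root carries $*$ and the other vertices carry smaller rooted graphs. By Lemma~\ref{lem:blocks}, Fact~\ref{fct:multi}, and induction, rooted graphs are indexed. These inductions have a small number of stages, and a query visits each block and each tree node once, so they are efficient.

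From now until the end of Section~\ref{sec:main}, vertex letters are rooted graphs. Let $C_n$ be the set of unlabelled connected planar graphs on $n$ vertices, and let $c_n=|C_n|$. A rooted graph is \emph{light} if it has at most $n/2$ vertices. A network is \emph{light} if all its vertex letters are.

\begin{lemma}\label{lem:split}
There is an efficiently decidable partition $C_n=B_0\sqcup X$ such that $B_0$ is indexed and $X$ corresponds to the decorated polyhedra with $n$ vertices in total, with light letters, and with fewer than half of the edges of the block in each network.
\end{lemma}
\begin{proof}
Consider the incidence tree of the vertices and blocks of a connected graph. Direct an incidence towards the block if the rooted graph that hangs from the block at this vertex is light, and towards the vertex otherwise. Two edges leaving the same node would require more than $n$ vertices, so there is a unique sink.

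If the sink is a vertex, the graph is a multiset of blocks containing $*$, each accounting for fewer than $n/2$ other vertices. Otherwise it is a block with light letters. Lemma~\ref{lem:blocks} covers all cases except a sink block whose centre is a polyhedron.
\end{proof}

\section{Ranking Planar Graphs in Polynomial Time}\label{sec:main}

Lemma~\ref{lem:key}(b) ranks a set only after borrowing $M$ auxiliary numbers. We borrow them from graphs that already have a rank.

\begin{lemma}\label{lem:absorb}
Let a set be efficiently partitioned into $B,Y_1,\ldots,Y_r$, where $r$ is small. Suppose that we have bijections $B\to[b]$ and $Y_j\sqcup[M_j]\to[\,|Y_j|+M_j\,]$, efficient in both directions, and that $M_j\le b$ for all $j$. Then the set is indexed.
\end{lemma}
\begin{proof}
Let $b_j=b+|Y_1|+\cdots+|Y_j|$. Extend the $j$-th bijection to $Y_j\sqcup[b_{j-1}]\to[b_j]$ by sending $i>M_j$ to $i+|Y_j|$. Compose these $r$ bijections.
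\end{proof}

We thus need to index a large part of $C_n$ directly, and to divide the rest into much smaller sets that are defined by weights. The \emph{size} of a letter is the number of vertices that it adds to the polyhedron.

\begin{fact}\label{fct:growth}
For $s\ge2$ there are at least $2^{s-2}$ vertex letters and at least $2^{s-2}$ networks of size $s$. Moreover, $c_n^{1/n}$ tends to a finite limit $\gamma$.
\end{fact}
\begin{proof}
The level sizes of a rooted tree with $s$ non-root vertices can be any of the $2^{s-1}$ compositions of $s$. For networks, hang a rooted tree at the middle of a path with two edges.

The number of connected planar graphs with an ordered pair of roots lies between $c_n$ and $n^2c_n$. It is supermultiplicative: join the second root of one graph to the first root of another by an edge, which can be recovered from the two sizes. Now use Fekete's lemma and the bound $c_n=2^{\Oh(n)}$~\cite{Turan}.
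\end{proof}

Light letters have $\Oh(n^2)$ types, given by the size, the number of block edges, and finitely many other data. Call a type and its letters \emph{rich} if $N_t\ge n^6$, and \emph{poor} otherwise. There are $\Oh(n^8)$ poor letters. Split each rich type into $n^6$ \emph{buckets} by the residue of the index, and let each poor letter be a bucket of its own. Order the buckets so that the poor ones come first, sorted by size.

A member of $X$ is \emph{anchored} if the last bucket that occurs in it occurs at only one cell. The anchored members are indexed: fix this bucket and the number of edges of the block, and use Lemma~\ref{lem:key}(a) with the letters of earlier buckets. Let $B$ consist of $B_0$ and the anchored members, and let $b=|B|$. We divide the remaining members of $X$ into four sets:
\begin{itemize}
\item $X_1$: some letter is rich;
\item $X_2$: all letters are poor, and one has size at least $n^{1/4}$;
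\item $X_3$: all letters are poor and of size below $n^{1/4}$, and fewer than $\sqrt n$ cells have a letter of size at least $62$;
\item $X_4$: all others.
\end{itemize}
For each $s$ with $62\le s<n^{1/4}$, number the vertex letters of size $s$ consecutively, and likewise the networks. The \emph{tag} of such a letter is the vector of the last $60$ bits of its number. Other letters have tag zero. Let $X_{4,z}$ consist of the members of $X_4$ whose tags sum to $z\in\mathbb Z^{60}$.

\begin{lemma}\label{lem:small}
Each of the sets $X_1,X_2,X_3,X_{4,z}$ has $\Oh(b/n^3)$ elements, uniformly in $z$.
\end{lemma}
\begin{proof}
Fix one copy of every polyhedron. A \emph{configuration} is such a copy with arbitrary rooted graphs and networks placed on it, not taken up to symmetry. It yields a connected planar graph. It is determined by this graph and one flag of a polyhedral node of one of its blocks. So an $n$-vertex graph comes from $\Oh(n)$ configurations. In particular, $\Oh(nc_n)$ configurations yield $n$-vertex graphs, and $\Oh(nb)$ yield graphs in $B$.

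\emph{The set $X_1$.} Fix the polyhedron and the sorts of all letters, one of which is rich. This determines membership in $X$. Draw the indices independently and uniformly. Two given cells fall into the same rich bucket with probability at most $2/n^6$. Hence the configuration is anchored with probability $1-\Oh(n^{-4})$, and $|X_1|=\Oh(n^{-4}\cdot nb)$.

\emph{The set $X_2$.} Replace a letter of size at least $n^{1/4}$ by any letter of the same size. By Fact~\ref{fct:growth}, there are at least $2^{n^{1/4}-2}$ choices. Each result arises in $\Oh(n\cdot n^8)$ ways. Thus $|X_2|\le c_nn^{-\omega(1)}$.

\emph{The set $X_3$.} We follow the standard argument for appearances of subgraphs; see~\cite{MSW}. A polyhedron with $k$ vertices has at most $4k$ vertices and edges together. So $n\le248k+n^{3/4}$, and $k\ge n/250$ for large $n$. Let $\delta=1/(500\gamma^{62})$ and $j=\lfloor\delta n\rfloor$. Choose $j$ vertices of the polyhedron and hang a path with $62$ new vertices at each. There are $\binom kj\ge(2\gamma^{62})^j$ choices.

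In the result, all but at most $\sqrt n$ of the vertices with a letter of size at least $62$ were chosen. So each result arises in $2^{o(n)}$ ways. Therefore
\[|X_3|\,(2\gamma^{62})^j\le 2^{o(n)}c_{n+62j}=2^{o(n)}\gamma^{62j}c_n,\]
and $|X_3|\le c_n2^{-\delta n+o(n)}$.

\emph{The set $X_4$.} The last bucket is a single letter of the maximum size $s\ge62$, and it occurs at least twice. Replace two occurrences by fixed letters of sizes $s+1$ and $s-1$. The polyhedron has $\Omega(n^{3/4})$ edges and every letter has size $\Oh(n^{1/4})$, so the result is in $X$ for large $n$. Whether the new letters are rich or poor, the last bucket now occurs at just one of the two changed cells. The result is thus anchored. It arises in $\Oh(n^2\cdot n^8)$ ways, so $|X_4|=\Oh(n^{11}b)$.

Adding up the four estimates gives $c_n=\Oh(n^{11}b)$. This proves the lemma for $X_2$ and $X_3$.

\emph{The sets $X_{4,z}$.} Fix the polyhedron and the sizes of all letters as in a member of $X_4$, and draw placed letters of these sizes independently and uniformly. At a cell of size at least $62$ there are at least $2^{60}$ letters, each with one or two placements. Every tag therefore has probability at least $\frac14\cdot2^{-60}$. So the tag can be generated by first tossing a coin which, with probability $\frac14$, tells us to use $60$ independent fair bits.

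Except with probability $e^{-\Omega(\sqrt n)}$, this happens at $\sqrt n/8$ or more cells. In that case each of the $60$ coordinates of the sum contains an independent binomial summand whose point probabilities are $\Oh(n^{-1/4})$. The sum thus equals $z$ with probability $\Oh(n^{-15})$. Hence $|X_{4,z}|=\Oh(n^{-15}\cdot nc_n)=\Oh(b/n^3)$.
\end{proof}

\begin{theorem}\label{thm:main}
Unlabelled planar graphs on $n$ vertices can be ranked and unranked deterministically in time polynomial in $n$. The same holds for connected planar graphs.
\end{theorem}
\begin{proof}
Partition $X\setminus B$ according to the last bucket, the number of its occurrences, the number of edges of the block, the number of letters of size at least $62$, and the sum of the tags. There is a small number of parts, and each lies within one of the sets of Lemma~\ref{lem:small}.

After restricting the alphabets and adding weight coordinates, each part is the set of all decorated polyhedra of one weight. Lemma~\ref{lem:key}(b) applies to it with $M=\Oh(n^2\cdot b/n^3)$. So $M\le b$ for all parts once $n$ exceeds an absolute constant, and Lemma~\ref{lem:absorb} indexes $C_n$. The algorithm tests these inequalities and uses exhaustive search for the finitely many $n$ for which they fail. A planar graph is a multiset of connected ones, so Fact~\ref{fct:multi} completes the proof.
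\end{proof}

\begin{corollary}\label{cor:code}
Given $n$, every unlabelled $n$-vertex planar graph can be encoded in $\lceil\log_2p_n\rceil$ bits, and decoded, in deterministic polynomial time.
\end{corollary}

\section{Peeling Polyhedra into Rings}\label{sec:peel}

Deleting a marked vertex of a polyhedron leaves a map with a marked face. The polyhedra in its Tutte tree inherit this face, so their duals again have a marked vertex. We turn this observation into a recursion that respects all symmetries. Since it uses duality, faces now carry letters too. We treat the three alphabets simultaneously with their duals, in which vertices are exchanged with faces and ends with sides.

A \emph{pinned map} is a map $H$ with one or two faces designated as \emph{holes}. Some boundary vertices of each hole are its \emph{pins}. In \emph{vertex mode} every hole has at least three pins, and in \emph{edge mode} exactly two. All cells other than holes carry letters, except that vertices and edges on the boundary of a hole may be \emph{blank}.

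The \emph{completion} $\widehat H$ is obtained by adding inside each hole a vertex joined to its pins (in vertex mode) or an edge between its pins (in edge mode). We call $H$ \emph{valid} if $\widehat H$ is a polyhedron. A cut of $H$ is \emph{blocked} if it passes through a hole that has a pin strictly on each side of the cut.

\begin{lemma}\label{lem:valid}
A pinned map is valid if and only if all its cuts are blocked and, in edge mode, the pins of a hole are never consecutive on its boundary.
\end{lemma}
\begin{proof}
If a cut is not blocked, the new cells can be drawn so as to avoid it, and it remains a cut of $\widehat H$. Consecutive pins in edge mode produce parallel edges. So the conditions are necessary.

Assume that they hold and that $\widehat H$ has a cut. Suppose that the cut passes through a new vertex. Edges at this vertex have no parallels, so both sides contain vertices. This is impossible, because $H$ minus a vertex is connected and any other new vertex has three neighbours in $H$.

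So the cut passes through two vertices of $H$. If both its arcs were in one face of $H$, one side would contain at most one edge. Hence it passes through two faces of $H$ and has an edge of $H$ on each side. If it has two on each side, it is a cut of $H$ that avoids the new cells, so it is not blocked. Otherwise one side contains a single edge of $H$ and a new edge parallel to it, whose ends are consecutive pins in edge mode. Both cases are excluded, and Fact~\ref{fct:poly} applies.
\end{proof}

\begin{example}
Let $H$ be the cycle $abcd$. With one hole and pins $a,b,c$ it is not valid, as the cut through $a$ and $c$ is not blocked. With two holes, having pins $\{a,c\}$ and $\{b,d\}$, it is valid and $\widehat H=K_4$.
\end{example}

A boundary cell of a hole is \emph{listed} if it is a pin of that hole, if it is blank, or if we are in edge mode. The \emph{trace} of the hole is a cyclic word. It has one symbol for each listed cell, telling whether the cell is a vertex, a pin, or blank, and one symbol $\circ$ for each maximal run of unlisted cells. Boundary paths have linear traces, which are concatenated using the rule $\circ\circ=\circ$. We need six families of valid pinned maps.

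\begin{center}
\begin{tabular}{cccl}
family&mode&holes&blank cells\\\hline
1&vertex&1&none\\
2&vertex&1&one pin\\
3&vertex&2&none\\
4&vertex&1&two disjoint boundary paths between consecutive pins, ends included\\
5&edge&1&the whole boundary\\
6&edge&2&none
\end{tabular}
\end{center}

In each family a trace is described by a bounded number of lengths, so the number of traces is small. The traces decide membership in the family and the last condition of Lemma~\ref{lem:valid}. The interface of a pinned map consists of its traces and its weight, which includes the number of edges.

Delete from a polyhedron one vertex or edge, or two vertices or two edges that lie on no common face. The rest is connected and its faces are bounded by cycles. It is therefore a valid pinned map, and completion undoes the deletion.

A \emph{core} is a polyhedron with one or two holes, in which all cells have letters except for the holes and their boundaries. With one hole, we also allow one face across a boundary edge to have no letter. The interface consists of the weight and the boundary cycles, in which this edge or the common cells of the two cycles are marked.

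\begin{lemma}\label{lem:cores}
If the members of the six families with fewer than $e$ edges are indexed, for the given alphabets and their duals, then so are the cores with at most $e$ edges.
\end{lemma}
\begin{proof}
We distinguish the cases given by Fact~\ref{fct:poly}. If there is one hole or two disjoint holes, pass to the dual and delete the corresponding vertices. This is a bijection onto families 1--3 over the dual alphabets.

If the holes share an edge, delete it to obtain a member of family 5. If they share only a vertex, delete it to obtain a member of family 4. In the latter case the letters on the edges and faces around the deleted vertex form a plain ring, with placeholders for the two holes and their four edges at this vertex.

In all cases the boundary cycles, and the action of isomorphisms on them, are read from the traces. Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{lemma}\label{lem:pinned}
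The six families and the class of cores are indexed.
\end{lemma}
\begin{proof}
Fix a family with $h$ holes, and consider the Tutte tree of one of its members.

\emph{Rooting the tree.} By Lemma~\ref{lem:valid}, every virtual edge borders a hole. The subtrees of the holes therefore cover all tree edges, and the nodes containing all $h$ holes form a non-empty subtree $T^*$. Root the Tutte tree at the centroid of $T^*$. This is either a node with fewer than half of the nodes of $T^*$ below each child, or a tree edge with exactly half on each side. In the second case we subdivide that edge by a root which is a polygon with two virtual edges.

Every hole of a non-root node borders its parent edge. Let each vertex and face be \emph{owned} by the highest node containing it. If a vertex lies on a hole in a node that does not own it, then both are incident with the parent edge. Hence they are also incident in the parent and, by induction, in the owner. So the owner can store the letter of a vertex and all its pin marks.

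A \emph{branch} consists of a non-root node and its descendants, with the data on their real edges and on the cells that they own. It also has a \emph{context}. For each side of the parent edge, the context says whether it is a hole, which ends of the edge are pins of this hole, and whether the hole has another pin outside the branch. The interface of a branch consists of the four flags, the context, the kind of the top node, the linear traces along the sides that are holes, and the weight. One weight coordinate counts the nodes with $h$ holes. We discard branches whose traces are not factors of traces of the family.

By Fact~\ref{fct:tutte} and Lemma~\ref{lem:valid}, the members of the family correspond, compatibly with isomorphisms, to the rooted trees that satisfy the following conditions.
\begin{enumerate}[label=(\arabic*)]
\item No two polygons or two bonds are adjacent, disregarding a subdividing root.
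\item The context of each child agrees with the holes and pins as seen from its parent node.
\item Every branch has a side that is a hole with a pin inside and a pin outside the branch, neither at an end of the parent edge.
\item Every cut of a polygon or bond node is blocked, counting the pins behind virtual edges.
\item The root has $h$ holes and is the centroid, the holes of other nodes border their parent edges, and the traces are those of valid members of the family.
\end{enumerate}
The centroid condition is enforced by fixing $|T^*|$ and restricting the branches admitted at the root. We now assemble a branch, or a whole map, from its top node and smaller branches.

\emph{Bonds.} Two faces of a bond without a common edge define a cut, so one of them must be a hole. As there are at most two holes, the bond has at most four edges. All conditions can be read from the interfaces of the parts, and Lemma~\ref{lem:glue} applies.

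\emph{Polygons.} A polygon is a ring in which vertices alternate with edges. A vertex is a letter or a blank, with its pin marks. An edge is a letter, a blank, or a branch. Each of them also records which sides are holes. The parent edge and its ends, if present, are placeholders that carry the context. The interface of the ring consists of its cycle of cells with the two sides and the placeholders, its traces, and its weight. A letter for a non-hole face of the root is attached afterwards.

We check the hypothesis of Lemma~\ref{lem:ring}. Give each letter of the ring a \emph{colour} from a fixed finite set. It records the kind of the letter, including the kind of a top node, its context, which sides are holes, and on which sides it has a pin. Conditions (1)--(4), the alternation, and the agreement on holes are first-order statements about the sequence of colours. For instance, (4) says that for any two non-adjacent vertices, some hole has a pin strictly inside both arcs between them. These conditions are thus recognized by a fixed finite monoid~\cite{Straubing}.

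Let the profile of a sequence consist of its image in this monoid, its length and weight, the positions of its placeholders, and its two linear traces, with placeholders as extra symbols. Send it to a zero element if the length or weight is too large, if there are more than three placeholders, or if a placeholder-free piece of a trace is not a factor of a trace of the family read twice around. This defines a small monoid.

The profile of a whole word decides membership and gives the interface. It remains to find how the stabilizer $K$ acts on the interface. Its action on the cycle and the sides is known from $K$. A generator of $K$ carries the starting point of the word to the point after $j$ letters, where $j$ depends only on the generator. It therefore maps the listed cells of each side to those of the image side by a shift or a reflection. The offset is the number of listed cells of the image side in the prefix of length $j$, which the profile of this prefix gives. At most three generators are needed, so the type is a finite-state function on the words with stabilizer $K$.

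\emph{Polyhedra.} By (3), all edges not on a hole are real. The node thus consists of a core and, for each hole, a ring of the data on its boundary. These rings are indexed as for polygons, with one side a hole and without condition (4).

The parent edge and its ends are placeholders. The second face at the parent edge is either the other hole or the face of the core that has no letter. If the node is the root and its holes share a vertex or an edge, the shared cells are placeholders in both rings, carrying their colours. Their data form at most three further parts. The plan aligns each ring with a boundary cycle of the core. The conditions at the shared cells, and the traces of the result, are read from the interfaces. Lemma~\ref{lem:glue} applies.

\emph{Induction and running time.} At stage $e$ we first index the cores with at most $e$ edges, by Lemma~\ref{lem:cores}. Next come the branches with $e-1$ real edges, and then the pinned maps with $e$ edges. In both cases the top node has at most $e$ edges and its children have fewer real edges. Each stage fills a small table, whose size has a bound independent of the stage.

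The nodes of a Tutte tree with $e$ real edges have edge numbers $e_i$ with $\sum_i(e_i-2)=e-2$. A polyhedral node leads to one pinned map with fewer than $e_i$ edges. By induction, a query visits at most $e-2$ pinned maps, so it is efficient.
\end{proof}

\section{Marked and Unmarked Polyhedra}\label{sec:marks}

We return to decorated polyhedra by using a face alphabet with one letter of weight zero.

\begin{proof}[Proof (of Lemma~\ref{lem:key}(a))]
A polyhedron with a marked face is a core with one hole, together with a plain ring on its boundary. A marked vertex is the dual case. A polyhedron with a marked edge is a core whose two holes share this edge, together with two plain rings and, if required, letters for the ends. Apply Lemmas~\ref{lem:pinned} and~\ref{lem:glue}.
\end{proof}

Let $V,E,F$ be the sets of cells of a polyhedron, $D$ the set of its directed edges, and $O$ the set of the two orientations of the sphere. Put
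\[S^+=V\sqcup E\sqcup(F\times O),\qquad S^-=D\sqcup F.\]
A \emph{positive marking} is a two-element subset of $S^+$. A \emph{negative marking} is a two-element subset of $S^-$ or an element of $S^-\times O$. Euler's formula gives $|S^+|-|S^-|=2$, and passing to pairs reduces this difference to one.

\begin{example}
For the tetrahedron, $|S^+|=18$ and $|S^-|=16$. There are $153$ positive markings and $120+32=152$ negative ones.
\end{example}

\begin{lemma}\label{lem:euler}
Every group of automorphisms of a polyhedron has exactly one more orbit on positive markings than on negative markings.
\end{lemma}
\begin{proof}
Let $g$ be an automorphism, and let $\fix_S(g)$ be the number of its fixed points in a set $S$. As a linear map on the oriented cellular chains of dimensions $0$, $1$, and $2$, it has the traces
\[\fix_V(g),\qquad\fix_D(g)-\fix_E(g),\qquad\fix_{F\times O}(g)-\fix_F(g).\]
By the Hopf trace formula~\cite{Munkres}, their alternating sum equals the corresponding sum on the homology of the sphere, which is $1+\deg g=\fix_O(g)$. So every $g$ has equally many fixed points in $S^+$ and in $S^-\sqcup O$.

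The number of two-element subsets of $S$ fixed by $g$ is $\binom{\fix_S(g)}2+\frac12\bigl(\fix_S(g^2)-\fix_S(g)\bigr)$. By Burnside's lemma, the group therefore has equally many orbits on the two-element subsets of $S^+$ and of $S^-\sqcup O$. The latter subsets are the negative markings and the set $O$ itself.
\end{proof}

\begin{lemma}\label{lem:marked}
Decorated polyhedra with a positive marking form an indexed class, and so do those with a negative marking.
\end{lemma}
\begin{proof}
A marking selects one or two cells, with some additional data. These are directions or flags of the selected edges, and orientations of the selected faces, that is, directions of their boundaries. When the selected cells are shown in an interface, the data are part of the plan in Lemma~\ref{lem:glue}.

One cell is handled as in the proof of Lemma~\ref{lem:key}(a). Two faces give a core with two holes, two plain rings, and boundedly many single letters. Two vertices are the dual case.

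Two edges lie on at most one common face. If they have one, we mark it and let the plan select two of its boundary edges. Otherwise we delete both edges and obtain a member of family 6, to which the missing letters are attached.

If the two cells have different dimensions, we mark the one of higher dimension. The other is a vertex or an edge. We record it, with its direction if needed, by a letter from an additional copy of the alphabet, with directed letters in that case. A new weight coordinate ensures that this copy is used exactly once.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:key}(b))]
By Lemma~\ref{lem:marked}, the negatively marked members of $Y$ are ranked, up to isomorphism, by an interval $[M]$. A polyhedron has $\Oh(n^2)$ markings, so $M=\Oh(n^2|Y|)$. By Lemmas~\ref{lem:euler} and~\ref{lem:marked}, the positively marked ones are ranked by $[\,|Y|+M\,]$.

For $x\in Y$, rank all its markings. Let $a_1<\cdots<a_r$ be the distinct ranks of the negative ones. By Lemma~\ref{lem:euler}, the positive ones have exactly $r+1$ distinct ranks $a'_0<\cdots<a'_r$. Send $x$ to $a'_0$, and $a_j$ to $a'_j$. This is a bijection $Y\sqcup[M]\to[\,|Y|+M\,]$. To evaluate it or its inverse at a number, unrank the number, forget the marking, and compute the two lists.
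\end{proof}

\section{Conclusions}

We have shown that unlabelled planar graphs can be ranked and unranked in deterministic polynomial time, and hence stored in the minimum number of bits. The cyclic symmetries are handled by the threshold method for necklaces, and the one remaining subtraction is absorbed by graphs that are already ranked.

The last step uses the variety of pieces attached to the central polyhedron. Our proof therefore does not cover undecorated polyhedra, or planar graphs with a prescribed number of edges. We leave these cases open, along with the problem of finding an algorithm with a practical exponent.

\end{document}
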